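\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\U}{\msf{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Set}{\msf{Set}}
\newcommand{\Ty}{\msf{Ty}}
\newcommand{\Tm}{\msf{Tm}}
\newcommand{\El}{\msf{El}}
\newcommand{\Lift}{\msf{Lift}}
\newcommand{\Lvl}{\msf{Lvl}}
\newcommand{\Lv}{\msf{Lv}}
\newcommand{\Level}{\msf{Level}_{<}}
\newcommand{\Bool}{\msf{Bool}}
\newcommand{\Prop}{\msf{Prop}}
\newcommand{\Prf}{\msf{Prf}}
\newcommand{\Code}{\msf{Code}}
\newcommand{\dec}{\msf{dec}}
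\newcommand{\Fam}{\msf{Fam}}
\newcommand{\Pred}{\msf{Pred}}
\newcommand{\Alg}{\msf{Alg}}
\newcommand{\fold}{\msf{fold}}
\newcommand{\In}{\msf{In}}
\newcommand{\Has}{\msf{Has}}
\newcommand{\ind}{\msf{ind}}
\newcommand{\Loop}{\msf{Loop}}
\newcommand{\Num}{\msf{Num}}
\newcommand{\run}{\msf{run}}
\newcommand{\ext}{\triangleright}
\newcommand{\wh}{\to_{\mathrm{w}}}
\newcommand{\bPi}[2]{\Pi\,#1{<}#2.\;}
\newcommand{\blam}[2]{\lambda\,#1{<}#2.\;}

\title{First-Class Universe Levels Prove Their Own Well-Foundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs showed that cumulative universes can be consistently indexed by any
transitive well-founded relation, even if levels are first-class terms. We
determine the role of the well-foundedness hypothesis. Our main tool is that
function types, universes and bounded quantification over levels suffice to
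\emph{derive} well-founded induction on levels. With it we obtain exact criteria
for consistency. A hierarchy with external levels is consistent if and only if
the order is irreflexive, and one with first-class levels and case analysis on
them is consistent if and only if the order is well-founded. The models need no
induction-recursion and admit an impredicative universe of propositions. The
derived induction principle also computes. We use this to settle the
normalization problem for Chan and Weirich's type theory with bounded
first-class levels: the theory is not normalizing, and its conversion and type
checking are undecidable.
\end{abstract}

\section{Introduction}

A universe-polymorphic definition often needs to know only that one level lies
below another. It is attractive to express this with an ordinary function type,
so that the type of ``all $j$ below $k$, and all types at level $j$'' itself lives
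at level $k$. The following is known about such systems.
\begin{itemize}
\item Kov\'acs \cite{kovacs} proved the consistency of cumulative hierarchies over
  any transitive well-founded relation, both with external levels (TTGU) and with
  first-class levels (TTFL). His models use induction-recursion. He left open
  whether super universes would suffice, and whether impredicative universes can
  be added.
\item Chan and Weirich \cite{cw} gave an explicit calculus of bounded first-class
  levels (TTBFL). They proved subject reduction, consistency and canonicity, and
  left normalization as an open problem.
\item Normalization has since been proved for two systems without bounded
  quantification \cite{dfk,ss}.
\end{itemize}
In the first two works, well-foundedness is a hypothesis of the model
construction. We show that it is also a theorem of the object theory, although
no rule mentions it. The proof is a version of Hurkens' paradox in which every
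self-reference is replaced by a reference to all lower levels. At the point where
the paradox would conclude falsity, we apply the induction step.

\paragraph*{Contributions}
\begin{enumerate}
\item In Section~\ref{sec:induction} we derive well-founded induction on levels
  from function types, universes and bounded quantification
  (Theorem~\ref{thm:ind}). The derivation is valid in TTFL and in TTBFL.
\item In Section~\ref{sec:semantics} we strengthen Kov\'acs' consistency results to
  equivalences (Theorem~\ref{thm:exact}). We also replace induction-recursion by a
  universe operator, and add an impredicative universe of proof-irrelevant
  propositions.
\item In Section~\ref{sec:normalization} we show that TTBFL is not normalizing
  (Theorem~\ref{thm:nonnorm}) and that its conversion and type checking are
  undecidable (Theorem~\ref{thm:undec}). This already happens in the fragment
  where every level is a variable or a constant.
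\end{enumerate}
The proofs have not been machine-checked.

\section{Metatheory}\label{sec:meta}

Sections~\ref{sec:induction} and~\ref{sec:normalization} are elementary and
syntactic. The models of Section~\ref{sec:semantics} are built in extensional
type theory with the following features.
\begin{itemize}
\item Universes $\Set_0 : \Set_1$ with the usual type formers, and indexed
  inductive families in $\Set_0$ that eliminate into $\Set_1$.
\item A \emph{universe operator} \cite{palmgren}. For $I : \Set_0$ and
  $B : I \to \Set_0$, it gives $V : \Set_0$ and $\dec : V \to \Set_0$, with codes
  $\iota\,x$ and $\pi\,a\,f$ such that $\dec\,(\iota\,x) = B\,x$ and
  $\dec\,(\pi\,a\,f) = (x : \dec\,a) \to \dec\,(f\,x)$.
\item Only for modeling impredicativity: a type $\Omega : \Set_0$ whose elements
  $P$ decode to subsingletons $[P] : \Set_0$, and which is closed, up to logical
  equivalence, under universal quantification over any $A : \Set_0$.
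\end{itemize}
Theorem~\ref{thm:exact} additionally uses classical logic and choice. All of these
assumptions hold in set theory if $\Set_0$ is $V_\kappa$ for an inaccessible limit
of inaccessibles $\kappa$, $\Set_1$ is a larger Grothendieck universe, and
$\Omega$ is the power set of a singleton.

\section{Theories with Universe Levels}\label{sec:theories}

\subsection{The Systems}

Let $L : \Set_0$ carry a transitive, proof-irrelevant relation $<$. We do not
assume that it is well-founded. In the algebraic theories below, all structure is
stable under substitution, and the syntax is the initial model. A theory is
\emph{consistent} if $\bot$ has no closed term at any level.

\begin{definition}[\cite{kovacs}]
$\mathrm{TTGU}(L)$ has a category of contexts and, for each $i : L$, a family
$(\Ty_i, \Tm_i)$ closed under the basic type formers $\Pi$, $\bot$ and $\Bool$.
For $i < j$ it has:
\begin{itemize}
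\item A functorial operation $\Lift : \Ty_i\,\Gamma \to \Ty_j\,\Gamma$ which
  preserves type formers. We have $\Gamma \ext \Lift\,A = \Gamma \ext A$ and
  $\Tm_j\,\Gamma\,(\Lift\,A) = \Tm_i\,\Gamma\,A$, and this identification preserves
  term formers.
\item A universe $\U\,i : \Ty_j\,\Gamma$, preserved by lifting, with
  $\Tm_j\,\Gamma\,(\U\,i) = \Ty_i\,\Gamma$.
\end{itemize}
\end{definition}

In Kov\'acs' theory TTDL, the same structure is indexed by levels
$i : \Lvl\,\Gamma$ which depend on the context. Their order is still transitive and
proof-irrelevant. An \emph{instance of TTFL} has levels $l_0 < l_1$, a type
$\Lvl^I$ and a relation $<^I$, the last two at level $l_0$. It also has reflection
isomorphisms which identify terms of $\Lvl^I$ with levels, and terms of $i <^I j$
with proofs of $i < j$. The eliminators available for levels depend on how $\Lvl^I$
is defined. To speak about an arbitrary $L$, we use the following uniform version.

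\begin{definition}\label{def:ttfl}
$\mathrm{TTFL}(L)$ extends TTDL with the following.
\begin{enumerate}
\item Basic type formers $\Lv$ and $i \prec j$, which exist at every level.
  Terms of $\Lv$ correspond bijectively to levels, and terms of $i \prec j$ to
  proofs of $i < j$, compatibly with lifting. We leave these bijections implicit.
\item A closed level $l$ for each $l : L$, and a proof of $l < l'$ whenever this
  holds in $L$.
\item \emph{Case analysis.} Given a type $C$ over $\Gamma \ext (k : \Lv)$ and terms
  $t_l : C[k \mapsto l]$ for all $l : L$, there is a term $t : C$ with
  $t[k \mapsto l] = t_l$ for all $l$.
\end{enumerate}
\end{definition}
Case analysis is an infinitary rule if $L$ is infinite. It provides no recursion.

Either theory may be extended with \emph{impredicative propositions}. These are
basic type formers $\Prop$ and $\Prf\,P$, for $P : \Prop$, where all terms of
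$\Prf\,P$ are equal. For $A$ at any level and $P : \Prop$ over $\Gamma \ext A$, there
is $\forall A\,P : \Prop$, whose proofs correspond to the proofs of $P$ over
$\Gamma \ext A$.

\begin{definition}[\cite{cw}]
TTBFL is a Church-style calculus whose level constants come from a nonempty
well-order without a greatest element. We call the first three $0$, $1$, $2$. Each
universe $\U\,k$ contains $\bot$ and is closed under $\Pi$, with the usual rules.
Conversion $\equiv$ is untyped $\beta$-conversion, and reduction is confluent. The
remaining rules are these, where $l$ and $l'$ are constants:
\begin{gather*}
\frac{l < l'}{l : \Level\,l'} \qquad
\frac{i : \Level\,j \quad j : \Level\,k}{i : \Level\,k}\;(\textsc{Trans}) \qquad
\frac{j : \Level\,k}{\U\,j : \U\,k} \\[1ex]
\frac{A : \U\,j \quad j : \Level\,k}{A : \U\,k}\;(\textsc{Cumul}) \qquad
\frac{j : \Level\,j' \quad \U\,k : \U\,k'}{\Level\,j : \U\,k}
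\end{gather*}
\end{definition}

\subsection{Bounded Quantification}\label{sec:bounded}

We will use only the following rules, in which levels may be variables.
\begin{description}
\item[(B1)] The relation $<$ is transitive.
\item[(B2)] Types at level $k$ are closed under $\Pi$, with abstraction,
  application and $\beta$.
\item[(B3)] If $j < k$, then $\U\,j$ is a type at level $k$ whose terms are the types
  at level $j$. Every type at level $j$ is also a type at level $k$.
\item[(B4)] If $B$ is a type at level $k$ under a fresh variable $j < k$, then
  $\bPi{j}{k} B$ is a type at level $k$. It has abstraction $\blam{j}{k} b$,
  application to any level below $k$, and $\beta$.
\end{description}

In TTBFL, a level is a term of some type $\Level\,m$. We read $j < k$ as
$j : \Level\,k$, and $\bPi{j}{k} B$ as $\Pi(j : \Level\,k)\,B$. The rules are then
immediate.

In $\mathrm{TTFL}(L)$, we read $\bPi{j}{k} B$ as $\Pi(j : \Lv)\,\Pi(p : j \prec k)\,B$.
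In an instance of TTFL, we take ``level'' to mean ``level above $l_0$''. The bounded
quantifier then binds $j : \Lvl^I$ and proofs of $l_0 <^I j$ and $j <^I k$, whose
types are lifted from $l_0$ to $k$.

In these algebraic theories our notation suppresses order proofs and lifts. Order
proofs are definitionally unique, by reflection. To restore the lifts, read a type
expression at level $k$ by forming all its products and universes at level $k$, and
by lifting each remaining component from its own level to $k$. If an expression can
be read at $j < k$, then its reading at $k$ is the lift of its reading at $j$. This
follows by induction on the expression, since lifting is functorial and preserves
$\Pi$ and $\U$. The two readings therefore have the same terms, abstraction and
application. Hence the typings and $\beta$-equations below are also valid in these
theories.

\section{Induction on Levels}\label{sec:induction}

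In this section we work with (B1)--(B4), and $\equiv$ denotes $\beta$-conversion. We
do not use $\eta$. The construction is a level-indexed version of Coquand's
variation \cite{coquand} of Hurkens' paradox \cite{hurkens}.

\begin{notation}
Subscripted symbols are abbreviations, so they commute with substitution. For
$d : \bPi{i}{k} B$, and $j$ equal to or below $k$, the \emph{restriction} of $d$ is
\[ d|_j := \blam{i}{j} d\,i \;:\; \bPi{i}{j} B. \]
We have $(d|_j)|_i \equiv d|_i$ for $i < j$. For an abbreviation $E_i$ we similarly
write $E|_j := \blam{i}{j} E_i$.
\end{notation}

\subsection{A Universal Family}

\begin{definition}
We define the following types at level $k$. The parameter $X$ has type $\Fam_m$,
where $m$ is equal to or above $k$.
\begin{align*}
\Fam_k &:= \bPi{i}{k} \U\,i \\
\Pred_k(X) &:= \bPi{i}{k} X\,i \to \U\,i \\
T_k(X) &:= \bPi{j}{k} \Pred_j(X) \to \U\,j \\
\Alg_k(X) &:= \bPi{i}{k} T_i(X) \to X\,i \\
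A_k &:= \bPi{j}{k} \Pi(X : \Fam_j).\; \Alg_j(X) \to \Pred_j(X) \to \U\,j
\end{align*}
\end{definition}
None of these definitions is recursive. Each is at level $k$, because every
universe in it is indexed by a level below $k$. The parameter $X$ only occurs
applied to levels below $k$, so replacing it by $X|_k$ gives a convertible type.
Since $A_i$ is at level $i$, we have $A|_k : \Fam_k$. We abbreviate
\[ \Pred_k := \bPi{i}{k} A_i \to \U\,i, \qquad
   T_k := \bPi{j}{k} \Pred_j \to \U\,j. \]
These are convertible to $\Pred_k(A|_m)$ and $T_k(A|_m)$. Restriction to $j < k$
maps $A_k$ to $A_j$, $\Pred_k$ to $\Pred_j$, and $T_k$ to $T_j$.

\begin{definition}
For $a : A_k$, $t : T_k$ and $p : \Pred_k$, and for $X : \Fam_m$ and
$\alpha : \Alg_m(X)$ with $k < m$, we define:
\begin{align*}
\fold_k(X,\alpha,a) &:= \blam{j}{k} a\;j\;X|_j\;\alpha|_j && : T_k(X) \\
\tau_k(t) &:= \blam{j}{k} \lambda (X : \Fam_j)(\alpha : \Alg_j(X))(p : \Pred_j(X)). \\
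 &\qquad t\;j\;\big(\blam{i}{j} \lambda (a : A_i).\;
     p\;i\;(\alpha\;i\;\fold_i(X,\alpha,a))\big) && : A_k \\
\tau|_k &:= \blam{i}{k} \lambda (t : T_i).\; \tau_i(t) && : \Alg_k(A|_k) \\
\sigma_k(a) &:= \blam{j}{k} a\;j\;A|_j\;\tau|_j && : T_k \\
\delta_k(a) &:= \tau_k(\sigma_k(a)) && : A_k \\
\delta^*_k(p) &:= \blam{i}{k} \lambda (a : A_i).\; p\;i\;\delta_i(a) && : \Pred_k
\end{align*}
\end{definition}
In the body of $\tau_k$, the term $\alpha\;i\;\fold_i(X,\alpha,a)$ has type $X\,i$.
So the second argument of $t$ has type $\Pred_j$, as required. Note that
$\sigma_k$ instantiates $a$ only with the part of the family $A$ that lies below
$j$. This takes the place of the impredicative instantiation in the paradox.

\begin{lemma}\label{lem:eq}
Let $j < k$.
\begin{enumerate}
\item If $F$ is one of $\tau$, $\sigma$, $\delta$, $\delta^*$, then
  $F_k(x)|_j \equiv F_j(x|_j)$.
\item For $t : T_k$ and $p : \Pred_j$, we have
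  $\sigma_k(\tau_k(t))\;j\;p \equiv t\;j\;\delta^*_j(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each of $\tau_k(x)$, $\sigma_k(x)$ and $\delta^*_k(x)$ has the form
$\blam{i}{k} b$, where $b$ does not mention $k$ and mentions $x$ only in the subterm
$x\,i$. Both sides therefore reduce to $\blam{i}{j} b$. The case of $\delta$ follows
by composition.

(2) For $h < i < j$ we have $(A|_j)|_h \equiv A|_h$ and $(\tau|_j)|_h \equiv \tau|_h$.
Hence $\fold_i(A|_j,\tau|_j,a) \equiv \sigma_i(a)$, and
\[ \sigma_k(\tau_k(t))\;j\;p \;\equiv\; \tau_k(t)\;j\;A|_j\;\tau|_j\;p
 \;\equiv\; t\;j\;\big(\blam{i}{j}\lambda(a : A_i).\; p\;i\;\tau_i(\sigma_i(a))\big).
 \qedhere \]
\end{proof}

\begin{definition}
For $a : A_k$ and $p : \Pred_k$, we define two types at level $k$:
\[ \In_k(a,p) := \bPi{i}{k} p\;i\;a|_i, \qquad
   \Has_k(a,p) := \bPi{i}{k} \sigma_k(a)\;i\;p|_i. \]
\end{definition}
Informally, they say that $a \in p$, respectively $p \in a$, holds at all levels
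below $k$.

\begin{lemma}\label{lem:mem}
Let $a : A_k$, $p : \Pred_k$, $t : T_k$ and $j < k$.
\begin{enumerate}
\item If $u : \In_k(a,p)$, then $u|_j : \In_j(a|_j,p|_j)$. The same holds for $\Has$.
\item $\Has_k(\tau_k(t),p) \equiv \bPi{i}{k} t\;i\;\delta^*_i(p|_i)$.
\item $\In_k(\delta_k(a),p) \equiv \In_k(a,\delta^*_k(p))$ and
  $\Has_k(\delta_k(a),p) \equiv \Has_k(a,\delta^*_k(p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from $(d|_j)|_i \equiv d|_i$ and Lemma~\ref{lem:eq}(1). Item 2 is
Lemma~\ref{lem:eq}(2). In item 3, both sides of the first equation are convertible
to $\bPi{i}{k} p\;i\;\delta_i(a|_i)$. By item 2 and Lemma~\ref{lem:eq}(1), both sides
of the second are convertible to $\bPi{i}{k} \sigma_k(a)\;i\;\delta^*_i(p|_i)$.
\end{proof}

\subsection{The Diagonal Argument}\label{sec:diagonal}

Fix a level $\ell$, together with a motive and an induction step
\begin{equation}\label{eq:Ps}
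P : \bPi{k}{\ell} \U\,k, \qquad
s : \bPi{k}{\ell} (\bPi{j}{k} P\,j) \to P\,k .
\end{equation}

\begin{definition}
For $k < \ell$, $a : A_k$ and $p : \Pred_k$, we define:
\begin{align*}
Q_k(a) &:= \Pi(p : \Pred_k).\; \In_k(\delta_k(a),p) \to \Has_k(a,p) \to P\,k
   && : \U\,k \\
R_k(p) &:= \Pi(a : A_k).\; \In_k(a,p) \to \Has_k(a,p) \to P\,k && : \U\,k \\
q_k &:= \blam{i}{k} \lambda (a : A_i).\; Q_i(a) && : \Pred_k \\
w_k &:= \tau_k\big(\blam{i}{k} \lambda (p : \Pred_i).\; R_i(p)\big) && : A_k
\end{align*}
\end{definition}
For $j < k$ we have $q_k|_j \equiv q_j$, and $w_k|_j \equiv w_j$ by
Lemma~\ref{lem:eq}(1). By $\beta$ and Lemma~\ref{lem:mem}(2),
\begin{equation}\label{eq:unfold}
\In_k(a,q_k) \equiv \bPi{i}{k} Q_i(a|_i), \qquad
\Has_k(w_k,p) \equiv \bPi{i}{k} R_i(\delta^*_i(p|_i)).
\end{equation}

\begin{definition}\label{def:MN}
We define the following proof terms:
\begin{align*}
u^\flat_j &:= \blam{i}{j} \lambda (p : \Pred_i).\; u\;i\;\delta^*_i(p), &
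M_k(u,v) &:= s\;k\;\big(\blam{j}{k} v\;j\;w_j\;u|_j\;v^\sharp_j\big), \\
v^\sharp_j &:= \blam{i}{j} \lambda (a : A_i).\; v\;i\;\delta_i(a), &
N_k(u,v) &:= s\;k\;\big(\blam{j}{k} u\;j\;q_j\;u^\flat_j\;v|_j\big).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:MN}
Let $k < \ell$.
\begin{enumerate}
\item If $p : \Pred_k$, $u : \In_k(w_k,p)$ and $v : \bPi{i}{k} R_i(p|_i)$, then
  $M_k(u,v) : P\,k$.
\item If $a : A_k$, $u : \In_k(a,q_k)$ and $v : \Has_k(a,q_k)$, then
  $N_k(u,v) : P\,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we assume $j < k$ and check that the body of the abstraction has type
$P\,j$.

(1) We have $v\;j\;w_j : \In_j(w_j,p|_j) \to \Has_j(w_j,p|_j) \to P\,j$. The argument
$u|_j$ fits by Lemma~\ref{lem:mem}(1). For $i < j$ and $a : A_i$,
\[ v\;i\;\delta_i(a) : \In_i(\delta_i(a),p|_i) \to \Has_i(\delta_i(a),p|_i) \to P\,i. \]
Lemma~\ref{lem:mem}(3) then gives $v^\sharp_j : \bPi{i}{j} R_i(\delta^*_i(p|_i))$.
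By~\eqref{eq:unfold}, this type is $\Has_j(w_j,p|_j)$.

(2) By~\eqref{eq:unfold} we have $u\,j : Q_j(a|_j)$, so
$u\;j\;q_j : \In_j(\delta_j(a|_j),q_j) \to \Has_j(a|_j,q_j) \to P\,j$. The argument
$v|_j$ fits by Lemma~\ref{lem:mem}(1). For $i < j$ and $p : \Pred_i$,
\[ u\;i\;\delta^*_i(p) : \In_i(\delta_i(a|_i),\delta^*_i(p)) \to
   \Has_i(a|_i,\delta^*_i(p)) \to P\,i. \]
Lemma~\ref{lem:mem}(3) then gives $u^\flat_j : \bPi{i}{j} Q_i(\delta_i(a|_i))$.
By~\eqref{eq:unfold} and Lemma~\ref{lem:eq}(1), this type is
$\In_j(\delta_j(a|_j),q_j)$.
\end{proof}

\begin{theorem}[Induction on levels]\label{thm:ind}
For $P$ and $s$ as in~\eqref{eq:Ps}, rules (B1)--(B4) yield a term $\ind_k : P\,k$
for $k < \ell$.
\end{theorem}
\begin{proof}
Define
\begin{align*}
\theta_k &:= \lambda (p : \Pred_k)(u : \In_k(\delta_k(w_k),p))(v : \Has_k(w_k,p)).\;
   M_k(u,v), \\
\rho_k &:= \lambda (a : A_k)(u : \In_k(a,q_k))(v : \Has_k(a,q_k)).\; N_k(u,v), \\
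\ind_k &:= M_k(\theta|_k,\rho|_k).
\end{align*}
In the body of $\theta_k$, Lemma~\ref{lem:mem}(3) gives
$u : \In_k(w_k,\delta^*_k(p))$. By~\eqref{eq:unfold} and Lemma~\ref{lem:eq}(1), we
also have $v : \bPi{i}{k} R_i(\delta^*_k(p)|_i)$. So Lemma~\ref{lem:MN}(1), applied
to $\delta^*_k(p)$, shows $\theta_k : Q_k(w_k)$. Lemma~\ref{lem:MN}(2) shows
$\rho_k : R_k(q_k)$.

It follows that $\theta|_k : \In_k(w_k,q_k)$, by~\eqref{eq:unfold}, and that
$\rho|_k : \bPi{i}{k} R_i(q_k|_i)$. Lemma~\ref{lem:MN}(1), applied to $q_k$, now gives
$\ind_k : P\,k$.
\end{proof}

\begin{corollary}\label{cor:ttfl}
In any instance of TTFL, the following hold.
\begin{enumerate}
\item If the accessibility predicate is among the basic type formers, the theory
  proves that the order on the levels above $l_0$ is well-founded.
\item If a closed function $f$ provably satisfies $l_0 < f\,k < k$ for all $k$ above
  $l_0$, the theory is inconsistent.
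\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $\ell$ be a variable level above $l_0$. Let $P\,k$ state that $k$ is
accessible, lifted from $l_0$ to $k$, and let $s$ be the constructor of
accessibility. By Theorem~\ref{thm:ind} all levels below $\ell$ are accessible, and
hence so is $\ell$.

(2) Take $\ell = l_1$, $P\,k = \bot$ and $s\,k\,d = d\,(f\,k)$. Then
$\ind_{f\,l_1} : \bot$.
\end{proof}

\section{Semantics}\label{sec:semantics}

\subsection{Codes without Induction-Recursion}

Assume in this subsection that $<$ is well-founded. We rebuild the hierarchy of
codes from \cite{kovacs}, which goes back to McBride \cite{mcbride}, in the
metatheory of Section~\ref{sec:meta}. The universe operator supplies a small target
for decoding, so the usual reduction of small induction-recursion to inductive
families \cite{smallir} becomes available.

Let $D : C \to \Set_0$, with $C : \Set_0$, list the sets $\bot$, $\Bool$, $L$ and all
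the sets $i < j$. To model impredicative propositions, let it also list $\Omega$ and
all the sets $[P]$.

\begin{definition}
We define $\UU_i : \Set_0$ and $\El : \UU_i \to \Set_0$ by well-founded recursion on
$i$. Apply the universe operator to the family consisting of $D\,c$ for $c : C$, and
$\UU_j$ for each $(j,p)$ with $p : j < i$. This gives $V$ and $\dec$. Let
$\Code : V \to \Set_0$ be the inductive family with constructors of the following
types:
\begin{gather*}
(c : C) \to \Code\,(\iota\,c), \qquad\qquad
(j : L)(p : j < i) \to \Code\,(\iota\,(j,p)), \\
\Code\,a \to \big((x : \dec\,a) \to \Code\,(f\,x)\big) \to \Code\,(\pi\,a\,f).
\end{gather*}
We set $\UU_i := (v : V) \times \Code\,v$ and $\El\,(v,\_) := \dec\,v$.
\end{definition}
Pairing each constructor with its index gives elements $K\,c$, $\U'\,j\,p$ and
$\Pi'\,A\,B$ of $\UU_i$, where $A : \UU_i$ and $B : \El\,A \to \UU_i$. They satisfy
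\[ \El\,(K\,c) = D\,c, \qquad \El\,(\U'\,j\,p) = \UU_j, \qquad
   \El\,(\Pi'\,A\,B) = (x : \El\,A) \to \El\,(B\,x). \]
Induction on $\Code$ gives an induction principle for $\UU_i$ with these three cases.

\begin{lemma}\label{lem:lift}
For $p : i < j$ there is $\Lift\,p : \UU_i \to \UU_j$ with
$\El\,(\Lift\,p\,A) = \El\,A$. It is functorial, and it preserves $K$, $\U'$ and $\Pi'$.
\end{lemma}
\begin{proof}
We define the function together with the equation, by induction:
\begin{gather*}
\Lift\,p\,(K\,c) = K\,c, \qquad \Lift\,p\,(\U'\,h\,q) = \U'\,h\,(p \circ q), \\
\Lift\,p\,(\Pi'\,A\,B) = \Pi'\,(\Lift\,p\,A)\,(\lambda x.\;\Lift\,p\,(B\,x)).
\end{gather*}
The last clause is well-typed by the equation for $A$. In each clause both codes
decode to the same set, by the induction hypotheses. Functoriality follows by
another induction, using proof irrelevance of $<$.
\end{proof}

\begin{lemma}\label{lem:model}
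If $<$ is well-founded, then $\mathrm{TTFL}(L)$ and $\mathrm{TTGU}(L)$ are
consistent, also with impredicative propositions.
\end{lemma}
\begin{proof}
Contexts are elements of $\Set_0$ and substitutions are functions. Levels over
$\Gamma$ are functions $\Gamma \to L$, ordered pointwise. We set
\[ \Ty\,\Gamma\,i := (\gamma : \Gamma) \to \UU_{i\,\gamma}, \quad
   \Tm\,\Gamma\,A := (\gamma : \Gamma) \to \El\,(A\,\gamma), \quad
   \Gamma \ext A := (\gamma : \Gamma) \times \El\,(A\,\gamma). \]
Lifting, $\Pi$ and universes are given pointwise by $\Lift$, $\Pi'$ and $\U'$. All
other type formers are given by $K$, and term formers by their metatheoretic
counterparts. The lifting equations follow from Lemma~\ref{lem:lift}, since the term
formers depend only on decoded sets. The universe equation is
$\El\,(\U'\,j\,p) = \UU_j$.

The reflection bijections are identities. Case analysis is interpreted by
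$t\,(\gamma,l) := t_l\,\gamma$. The proposition $\forall A\,P$ is interpreted at
$\gamma$ by quantifying over $\El\,(A\,\gamma)$ in $\Omega$. Restricting to constant
levels gives a model of $\mathrm{TTGU}(L)$. In both models $\bot$ has no closed term.
\end{proof}

\subsection{The Exact Range of Level Structures}

\begin{theorem}\label{thm:exact}
Let $<$ be any transitive, proof-irrelevant relation on $L$.
\begin{enumerate}
\item $\mathrm{TTGU}(L)$ is consistent if and only if $<$ is irreflexive.
\item $\mathrm{TTFL}(L)$ is consistent if and only if $<$ is well-founded.
\end{enumerate}
Both statements also hold with impredicative propositions.
\end{theorem}
\begin{proof}
(1) If $i < i$, then the family at level $i$ contains a universe of all its own
types. By Girard's paradox \cite{hurkens}, every type at that level is inhabited.
Conversely, let $<$ be irreflexive. A derivation of a closed term of $\bot$ mentions
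only a finite set $L_0$ of levels, so it is a derivation in $\mathrm{TTGU}(L_0)$. A
finite, transitive, irreflexive relation is well-founded, so this contradicts
Lemma~\ref{lem:model}.

(2) One direction is Lemma~\ref{lem:model}. For the other, suppose that the set $S$
of non-accessible elements of $L$ is nonempty. For each $l \in S$, choose $l^- \in S$
with $l^- < l$. Fix $\ell \in S$. By case analysis on $k$, define
$P : \bPi{k}{\ell} \U\,k$ with
\[ P\,l = \bot \ \text{ for } l \in S, \qquad
   P\,l = (\bot \to \bot) \ \text{ for } l \notin S. \]
By a second case analysis, define $s$ as in~\eqref{eq:Ps} with
\[ s\,l\,d = d\;l^- \ \text{ for } l \in S, \qquad
   s\,l\,d = \lambda x.\,x \ \text{ for } l \notin S. \]
The first clause is well-typed because $P\,l^-$ and $P\,l$ are both $\bot$.
Theorem~\ref{thm:ind} gives a closed term $\ind_{\ell^-} : \bot$.
\end{proof}

For example, the nonnegative rationals may be used as external levels. They cannot
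be made first-class with $l_0 = 0$, even in a finitary instance of TTFL, as soon as
halving is definable together with its order properties. This follows from
Corollary~\ref{cor:ttfl}(2).

\begin{remark}
An equivalence like (2) cannot hold for theories that are computably presented,
uniformly in a computable order. Their consistency is an arithmetical property of
the order, and well-foundedness is not. This is why Definition~\ref{def:ttfl} has an
infinitary rule.
\end{remark}

\section{Normalization and Type Checking}\label{sec:normalization}

We now work in TTBFL and study how $\ind_k$ computes. We write $\wh$ for weak head
reduction, which contracts $(\lambda(x : A).\,b)\;a\;c_1 \cdots c_n$ to
$b[x \mapsto a]\;c_1 \cdots c_n$. Reduction is untyped, so the abbreviations of
Section~\ref{sec:diagonal} make sense for arbitrary terms. We keep $P$ and $s$ fixed,
and choose bound variables apart from their free variables.

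\subsection{Unfolding}

\begin{definition}
A term $u$ is \emph{left} if $u\;m\;x\;u'\;v' \wh^* M_m(u',v')$ for all terms
$m, x, u', v'$. A term $v$ is \emph{right} if $v\;m\;x\;u'\;v' \wh^* N_m(u',v')$ for
all such terms. We let $\Loop(k)$ be the set of all terms $M_k(u,v)$ and $N_k(u,v)$
with $u$ left and $v$ right.
\end{definition}

\begin{lemma}\label{lem:loop}
We have $\ind_k \in \Loop(k)$. Every member of $\Loop(k)$ has the form
$s\;k\;(\blam{j}{k} b)$, where for each term $m$, the term $b[j \mapsto m]$ weak head
reduces to a member of $\Loop(m)$.
\end{lemma}
\begin{proof}
The body $M_k(u,v)$ of $\theta_k$ does not mention the bound variable $p$, and the
body $N_k(u,v)$ of $\rho_k$ does not mention $a$. So $\theta|_k$ is left and
$\rho|_k$ is right, which gives the first claim.

If $u$ is left, then so are $u|_m$ and $u^\flat_m$, because
\[ u|_m\;i\;x\;u'\;v' \wh u\;i\;x\;u'\;v', \qquad
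   u^\flat_m\;i\;x\;u'\;v' \wh^* u\;i\;\delta^*_i(x)\;u'\;v'. \]
In the same way, if $v$ is right, then so are $v|_m$ and $v^\sharp_m$. For $M_k(u,v)$
and $N_k(u,v)$ respectively, the term $b[j \mapsto m]$ is
\[ v\;m\;w_m\;u|_m\;v^\sharp_m \wh^* N_m(u|_m,v^\sharp_m), \qquad
   u\;m\;q_m\;u^\flat_m\;v|_m \wh^* M_m(u^\flat_m,v|_m). \]
Both results are in $\Loop(m)$.
\end{proof}

\begin{notation}
Let $O := \bot \to \bot$, which belongs to every universe. Let $z : O$ be the
identity function, and let $G := \bPi{k}{1} (\bPi{j}{k} O) \to O$.
\end{notation}

\begin{theorem}[Failure of normalization]\label{thm:nonnorm}
In TTBFL, the following hold.
\begin{enumerate}
\item In the context $f : \bPi{k}{1} \Level\,k$, there is a term of type $\bot$ whose
  weak head reduction is infinite. It has no normal form.
\item There is a closed term of type $G \to O$ which has no normal form, and in which
  every level is a variable or a constant.
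\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem~\ref{thm:ind} with $\ell = 1$, and consider $\ind_0$.

(1) Take $P := \blam{k}{1} \bot$ and
$s := \blam{k}{1} \lambda (d : \bPi{j}{k} \bot).\; d\,(f\,k)$. Then $\ind_0 : \bot$. By
Lemma~\ref{lem:loop}, each member of $\Loop(k)$ weak head reduces, in at least one
step, to a member of $\Loop(f\,k)$. So the weak head reduction of $\ind_0$ is
infinite.

Now erase the annotations on abstractions, and treat the other formers as constants
of the untyped $\lambda$-calculus. This preserves conversion, normal forms and head
steps. An untyped term with an infinite head reduction has no normal form
\cite[Section~8.3]{barendregt}, so $\ind_0$ has none.

(2) Take $P := \blam{k}{1} O$, and let $s$ be a variable $g : G$. Suppose that some
member $g\;k\;(\blam{j}{k} b)$ of some $\Loop(k)$ has a normal form, and choose it so
that this normal form is as small as possible. The normal form properly contains a
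normal form of $b$. By Lemma~\ref{lem:loop} and confluence, that is also the normal
form of a member of $\Loop(j)$, contradicting minimality. Hence
$\lambda(g : G).\,\ind_0$ has no normal form.
\end{proof}

\begin{remark}
The second example does not depend on contradictory assumptions. If $\omega$ is a
level, we may replace the bound $1$ by $\omega$, and the initial level $0$ by a
variable $k_0 < \omega$. The unfolding then passes through the contexts
\[ g : G,\quad k_0 < \omega,\quad k_1 < k_0,\quad \dots,\quad k_n < k_{n-1}. \]
Each of these has a closed instance, given by $g := \lambda k\,d.\,z$ and
$k_i := n - i$. Blocking reduction under unsatisfiable level constraints would
therefore not restore normalization.
\end{remark}

\subsection{Undecidability}

We use two-counter machines \cite{minsky} with states $1,\dots,n$, started in state
$1$ with both counters zero. Each state carries one of the following instructions:
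\begin{itemize}
\item halt and accept, or halt and reject;
\item increment a counter and go to state $r'$;
\item test a counter: go to $r'$ if it is zero, and otherwise decrement it and go to
  $r''$.
\end{itemize}
Such machines simulate Turing machines. Consequently, no decidable set contains all
accepting machines and no rejecting machine.

\begin{definition}
Counters are represented in the following type at level $k$:
\[ \Num_k := \bPi{i}{k} \Pi(X : \U\,i).\; (X \to X) \to X \to X. \]
The numeral for $\mu \in \mathbb{N}$ is
$\overline{\mu}_k := \blam{i}{k} \lambda X\,h\,x.\; h^\mu\,x$. For $a : \Num_k$ and
$j < k$ we define two terms of $\Num_j$, omitting the evident annotations:
\begin{align*}
\msf{suc}_j(a) &:= \blam{i}{j} \lambda X\,h\,x.\; h\,(a\;i\;X\;h\;x), \\
\msf{pred}_j(a) &:= \blam{i}{j} \lambda X\,h\,x.\;
   a\;i\;((X \to X) \to X)\;(\lambda y\,e.\; e\,(y\,h))\;(\lambda e.\,x)\;(\lambda x'.\,x').
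\end{align*}
\end{definition}
The predecessor is well-typed since $(X \to X) \to X$ is at level $i$. Iterating its
step function $\mu+1$ times on $\lambda e.\,x$ gives $\lambda e.\,e\,(h^\mu\,x)$. Thus
\begin{equation}\label{eq:num}
\overline{\mu}_k|_j \equiv \overline{\mu}_j, \qquad
\msf{suc}_j(\overline{\mu}_k) \equiv \overline{\mu+1}_j, \qquad
\msf{pred}_j(\overline{\mu+1}_k) \equiv \overline{\mu}_j.
\end{equation}

\begin{theorem}[Undecidability]\label{thm:undec}
In TTBFL, conversion between well-typed terms of the same type is undecidable, and so
is type checking. Both remain undecidable on inputs in which every level is a
variable or a constant.
\end{theorem}
\begin{proof}
Fix a machine and work in the context $g : G,\ y : O$. Let $\msf{St}$ be the type of
$n$-ary functions from $O$ to $O$, and represent state $r$ by the projection
$c_r := \lambda x_1 \dots x_n.\,x_r$. For a term $o : O$, define
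\begin{align*}
P &:= \blam{k}{1} \msf{St} \to \Num_k \to \Num_k \to O, \\
s &:= \blam{k}{1} \lambda d\,c\,a\,b.\;\; g\;k\;(\blam{j}{k} c\;B_1 \cdots B_n).
\end{align*}
The term $B_r : O$ depends on the instruction at state $r$:
\[
\begin{array}{ll}
\text{accept} & z \\
\text{reject} & o \\
\text{increment the first counter} & d\;j\;c_{r'}\;\msf{suc}_j(a)\;b|_j \\
\text{test the first counter} &
  a\;j\;O\;\big(\lambda\_.\; d\;j\;c_{r''}\;\msf{pred}_j(a)\;b|_j\big)\;
  \big(d\;j\;c_{r'}\;a|_j\;b|_j\big)
\end{array}
\]
The instructions for the second counter are symmetric. These $P$ and $s$ have the
types in~\eqref{eq:Ps} for $\ell = 1$. So Theorem~\ref{thm:ind} gives a term
\[ \run(o) := \ind_0\;c_1\;\overline{0}_0\;\overline{0}_0 \;:\; O, \]
which is computable from the machine and $o$.

Let $e \in \Loop(k)$, and suppose that the machine steps from $(r,\mu,\nu)$ to
$(r_1,\mu_1,\nu_1)$. By Lemma~\ref{lem:loop} and~\eqref{eq:num}, there is
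$e_1 \in \Loop(j)$ with
\[ e\;c_r\;\overline{\mu}_k\;\overline{\nu}_k \;\equiv\;
   g\;k\;\big(\blam{j}{k} e_1\;c_{r_1}\;\overline{\mu_1}_j\;\overline{\nu_1}_j\big). \]
If $r$ is a halting state, the body on the right is $z$ or $o$ instead. Hence, if the
machine halts after $t$ steps, then by induction on $t$,
\[ \run(o) \equiv g\;0\;\big(\blam{k_1}{0} g\;k_1\;(\cdots
   g\;k_t\;(\blam{k_{t+1}}{k_t} x)\cdots)\big), \]
where $x$ is $z$ if it accepts and $o$ if it rejects. For an accepting machine this
gives $\run(y) \equiv \run(z)$. For a rejecting machine the two terms have distinct
normal forms, so by confluence they are not convertible. A decision procedure for
conversion would therefore separate accepting from rejecting machines.

For type checking, extend the context with $F : O \to \U\,0$ and $x : F\,\run(y)$. We
claim that $x : F\,\run(z)$ is derivable exactly when $\run(y) \equiv \run(z)$. One
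direction is the conversion rule. For the other, we show by induction on derivations
that every type of $x$ is convertible to $F\,\run(y)$. The variable and conversion
rules preserve this property. The rules \textsc{Trans} and \textsc{Cumul} cannot
apply, because by confluence $F\,\run(y)$ is not convertible to any $\Level\,k$ or
$\U\,k$. No other rule types a variable. Finally, $F\,\run(y) \equiv F\,\run(z)$
implies $\run(y) \equiv \run(z)$, again by confluence.
\end{proof}

\section{Related Work}

TTGU, TTFL and the shape of the model in Section~\ref{sec:semantics} are due to
Kov\'acs \cite{kovacs}. Lemma~\ref{lem:model} combines that model with Palmgren's
universe operator \cite{palmgren} and small induction-recursion \cite{smallir}. It
shows that a super universe with inductive families supports strict lifting. The
finiteness argument in Theorem~\ref{thm:exact}(1) is not ours: it is used for prenex
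polymorphism by Favonia, Angiuli and Mullanix \cite{fam}. The main new ingredient of
Theorem~\ref{thm:exact} is the necessity of well-foundedness for first-class levels.

TTBFL and its normalization problem are due to Chan and Weirich \cite{cw}.
Danielsson, Favier and Kub\'anek \cite{dfk} prove normalization and decidability of
type checking for Agda-style first-class levels. Sterbac and Sterling \cite{ss} prove
normalization for a cumulative version of the explicit polymorphism of Bezem,
Coquand, Dybjer and Escard\'o \cite{bcde}, without constraint-indexed products. These
two theories do not have rule (B4), so our results do not conflict with theirs.

If all levels and restrictions are deleted, then $A$, $\tau$ and $\sigma$ become
Hurkens' construction \cite{hurkens}, and Section~\ref{sec:diagonal} becomes Coquand's
diagonal argument \cite{coquand}. What we add is a level indexing that makes these
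constructions predicative. Replacing self-reference by reference to all further stages
is the idea of Yablo's paradox \cite{yablo}. One may also read $\bPi{j}{k}{-}$ as
Nakano's later modality \cite{nakano}, and Theorem~\ref{thm:ind} as a derivation of
L\"ob induction. Obtaining undecidability from the looping behavior of a paradox goes
back to Meyer and Reinhold \cite{mr}, who did so for the inconsistent theory with a
type of all types.

\section{Conclusion and Future Work}

A cumulative hierarchy in which level $k$ can quantify over the levels below $k$ proves
induction on its own levels. For semantics, this means that well-foundedness is the
exact condition for first-class levels with case analysis, whereas external levels only
need to avoid cycles. For syntax, it means that the hierarchy contains a recursion
operator that keeps unfolding under binders. A normalizing system must therefore give up
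one of (B1)--(B4), or restrict $\beta$-reduction.

\subsection{Future Work}

First, we have not shown that any particular restriction restores normalization. A
natural candidate is to place quantification below a variable level only in universes
with a constant index.

Second, Theorem~\ref{thm:ind} requires $P\,k$ to be at level $k$. With an accessibility
type that eliminates into all levels, Corollary~\ref{cor:ttfl} removes this restriction.
We do not know whether it can be removed in TTBFL itself.

Third, our impredicative universe is proof-irrelevant. A proof-relevant one would need a
different model.

\end{document}
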